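\documentclass[reqno,12pt]{amsart}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{remark}[mydef]{Remark}
\newtheorem*{questionB}{Question B}
\theoremstyle{plain}
\newtheorem{theorem}[mydef]{Theorem}
\newtheorem{proposition}[mydef]{Proposition}
\newtheorem{lemma}[mydef]{Lemma}
\newtheorem*{conjectureA}{Conjecture A}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\kbar}{\overline{k}}

\title[A short proof of weak weak approximation in degree two]{A short proof of weak weak approximation and the Hilbert property for degree-two del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Demeio, Streeter and Winter showed that a del Pezzo surface of degree $2$ with a sufficiently general rational point satisfies weak weak approximation over a number field, and is Hilbert-unirational in characteristic zero. We give a short proof of both theorems under their original hypotheses. A single fiber product construction, based on reflections of smooth anticanonical curves and applied twice, turns a unirational parametrization into a smooth morphism from a rational variety whose fibers are all geometrically integral.
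\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Rational points on a Fano variety $X$ are expected to be plentiful as soon as one exists. Over a number field $K$ they need not be dense in $\prod_v X(K_v)$, since the Brauer--Manin obstruction may intervene. Colliot-Th\'el\`ene predicts that nothing else goes wrong \cite[Conj.~14.1.2]{CTSk}. As the obstruction involves only finitely many places, his prediction includes the following.

\begin{conjectureA}
A Fano variety $X$ over a number field $K$ with $X(K)\neq\emptyset$ satisfies \emph{weak weak approximation}: there is a finite set $S$ of places for which $X(K)$ is dense in $\prod_{v\notin S}X(K_v)$.
\end{conjectureA}

Over more general fields one measures abundance by thin sets (see Section~\ref{sec:hp}), and Colliot-Th\'el\`ene and Sansuc \cite{CTS} asked the corresponding question.

\begin{questionB}
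Do unirational varieties over Hilbertian fields have the Hilbert property?
\end{questionB}

For del Pezzo surfaces with a rational point, both problems become harder as the degree $d$ drops. When $d\geq5$ the surface is rational. Conjecture A is due to Salberger and Skorobogatov \cite{SS} for $d=4$, and to Swinnerton-Dyer \cite{SD} for $d=3$. Demeio and Streeter \cite{DS} treated certain surfaces of degree $1$ and $2$ with a conic fibration. Demeio, Streeter and Winter \cite{DSW} then dispensed with the fibration for $d=2$. The purpose of this paper is to give a simpler proof of their results.

\subsection{Results}
Following \cite{DSW}, we call a point of a del Pezzo surface $X$ of degree $2$ \emph{general} if the anticanonical double cover $\kappa\colon X\to\P^2$ is unramified there and at most three of the $56$ exceptional curves pass through it.

\begin{theorem}[Demeio--Streeter--Winter]\label{thm:wwa}
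Over a number field, weak weak approximation holds for every del Pezzo surface of degree $2$ with a general rational point.
\end{theorem}

\begin{theorem}[Demeio--Streeter--Winter]\label{thm:hp}
Over a field $k$ of characteristic zero, every del Pezzo surface of degree $2$ with a general rational point is Hilbert-unirational. It therefore has the Hilbert property when $k$ is Hilbertian.
\end{theorem}

The geometric statement behind both theorems is the following.

\begin{theorem}\label{thm:cover}
For $X$ as in Theorem~\ref{thm:hp}, there exist a smooth rational $k$-variety $Z$ and a smooth surjective morphism $Z\to X$ whose fibers are all geometrically integral.
\end{theorem}

We keep two ideas from \cite{DSW}. The first is to combine two points by the group law of the anticanonical curve joining them: our reflection $2P-Q$ of $Q$ in the center $P$ is their map $\phi$, with $P$ replaced by its Geiser conjugate. The second, which goes back to \cite{DS}, is to improve a cover in stages, dealing with the generic fiber before the others.

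The simplification comes from two changes.

\begin{enumerate}
\item In the first stage of \cite{DSW}, the center $P$ runs along one singular rational curve. One must then show that the reflections move every curve on $X$, which is their key result \cite[Prop.~3.30]{DSW}. It rests on singular fibers of elliptic surfaces, the tracking of a triple point, and the absence of torsion in a Mordell--Weil group. We let $P$ run over a unirational parametrization of the whole surface. The reflections then move every \emph{point} densely, just because multiplication by $2$ on an elliptic curve is surjective. (This fact appears in \cite{DSW} only in the last step.)

\item We define our covers as fiber products, with the point of $X$ to be reached as one of the coordinates. They are then smooth and surjective by construction, and the generic fiber is handled by descent of \'etaleness. This removes the comparison of branch divisors in \cite[\S4.2]{DSW}, as well as the study of the locus where the involutions are regular and the torsion argument for surjectivity in \cite[\S4.3]{DSW}. We never use the group law of a singular curve.
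\end{enumerate}

Like \cite{DSW}, we rely on the unirationality theorem of Salgado, Testa and V\'arilly-Alvarado \cite{STVA}. We include a brief proof of it, so that the paper depends only on textbook results.

Some related ideas should be mentioned. Lemma~\ref{lem:nori} is an algebraic form of a special case of a lemma of Nori \cite{NOR}. The link between simple connectedness and the Hilbert property was brought out by Corvaja and Zannier \cite{CZ}; see \cite{DSW2} for its history and later use with curves of genus $1$. Dvorsky, Kaliman and Zaidenberg \cite[Prop.~2.3]{DKZ} combine a moving family of involutions with a unirational parametrization for a different purpose, the algebraic ellipticity of quartic double spaces. Zhang \cite{ZHA} applies the curves and involutions of \cite{DSW} to strong approximation.

\begin{remark}
The rational points of a unirational surface in characteristic zero are Zariski-dense, so the hypothesis of the theorems is equivalent to the unirationality of $X$. Further criteria for this are given in the recent preprints of Gao \cite{GAO} and Shramov \cite{SHR}, which we do not use. As in \cite{DSW}, we obtain no explicit description of the set $S$.
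\end{remark}

\subsection{Conventions and definitions}
Throughout, $k$ is a field of characteristic zero with algebraic closure $\kbar$. Varieties are separated, of finite type and geometrically integral, and \emph{rational} means birational to affine space over the ground field. Integral schemes are non-empty, so a morphism with geometrically integral fibers is surjective. We will use the following fact.
\begin{itemize}
\item[$(*)$] If $A'\to A$ is smooth with geometrically integral fibers and $A$ is integral, then $A'$ is integral.
\end{itemize}
Indeed, $A'$ is reduced by smoothness, and it is irreducible because the morphism is open with irreducible base and fibers.

\section{Background}

\subsection{Hilbert property}\label{sec:hp}
Let $X$ be a $k$-variety. A subset of $X(k)$ is \emph{thin} if, outside a proper closed subset of $X$, it is covered by finitely many sets $\pi(Y(k))$, where $\pi\colon Y\to X$ is a dominant generically finite morphism of varieties of degree at least $2$. The \emph{Hilbert property} for $X$ is the statement that $X(k)$ is not thin. The field $k$ is \emph{Hilbertian} if $\P^1_k$ has this property, and then so does every rational $k$-variety \cite[Ch.~3]{SER}.

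\begin{mydef}[Colliot-Th\'el\`ene]
A variety is \emph{Hilbert-unirational} if it receives a morphism with geometrically integral generic fiber from a rational variety.
\end{mydef}

Thin sets have thin preimages under such a morphism \cite[Prop.~7.13]{CTS}. Over a Hilbertian field, Hilbert-unirationality therefore implies the Hilbert property.

\subsection{Weak weak approximation}
The only arithmetic we need is the following standard lemma.

\begin{lemma}\label{lem:arith}
Let $X$ be a smooth projective variety over a number field $K$, and let $f\colon Z\to X$ be a smooth morphism with geometrically integral fibers from a rational variety. Then $X$ satisfies weak weak approximation.
\end{lemma}

\begin{proof}
Spread $f$ out to a smooth morphism $\mathcal{Z}\to\mathcal{X}$ of schemes of finite type over $\mathcal{O}_{K,S}$, where $\mathcal{X}$ is projective and the finite set $S$ contains the archimedean places. The points of $\mathcal{X}$ whose fiber is not geometrically integral form a constructible set \cite[Thm.~9.7.7]{EGA} disjoint from $X$. They therefore lie over finitely many places, which we add to $S$.

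The Lang--Weil estimate in families \cite[Thm.~7.7.1]{POO} states that, for a fixed morphism of schemes of finite type over $\mathbb{Z}$ and all large $q$, every geometrically integral fiber over an $\F_q$-point has an $\F_q$-point. After enlarging $S$ again, $\mathcal{Z}(\F_v)\to\mathcal{X}(\F_v)$ is thus surjective for all $v\notin S$. By Hensel's lemma, so is $\mathcal{Z}(\mathcal{O}_v)\to\mathcal{X}(\mathcal{O}_v)=X(K_v)$. Hence the continuous map
\[
\prod_{v\notin S}Z(K_v)\longrightarrow\prod_{v\notin S}X(K_v)
\]
is surjective. Smooth rational varieties satisfy weak approximation, so $Z(K)$ is dense in the source. Its image is then dense in the target.
\end{proof}

\subsection{Del Pezzo surfaces}
From now on, $X$ is a del Pezzo surface of degree $2$ over $k$. It has an equation
\[
w^2=F(x,y,z)
\]
in $\P(1,1,1,2)$, and $\kappa$ is the projection to $(x:y:z)$. The branch curve $\mathcal{B}=\{F=0\}$ is a smooth plane quartic, so the ramification curve has genus $3$. If the preimage of a line is reducible, its two components are exceptional curves. If a line meets $\mathcal{B}$ in four distinct points, its preimage is a smooth curve of genus $1$.

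Being a smooth projective rational surface, $X_{\kbar}$ is \emph{simply connected}: it has no connected finite \'etale cover of degree greater than $1$ \cite[Exp.~XI, Cor.~1.2]{SGA}.

\section{Two geometric procedures}

\subsection{Rational curves}
The first procedure serves only to prove the following known result, and the reader who accepts it may go on to Section~\ref{sec:refl}. The proof is the construction of Manin \cite[Thm.~29.4]{MAN} and \cite{STVA}, written in coordinates; compare also \cite{FvL}.

\begin{theorem}[{\cite[Cor.~3.3]{STVA}}]\label{thm:unir}
If $X$ has a general $k$-point $P_0$, then there is a dominant rational map $\A^2_k\dashrightarrow X$.
\end{theorem}

\begin{proof}
Let $P$ be a point of $X$ over an extension $k'$ of $k$, off the ramification curve and on at most $n\leq3$ exceptional curves. Choose coordinates over $k'$ with $P=(0:0:1:1)$, and complete the square:
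\[
F=q^2+c_3z+c_4,\qquad q=z^2+a_1z+a_2,
\]
where $a_i,c_i\in k'[x,y]$ are forms of degree $i$. Over $\overline{k'}$, each common linear factor $\ell$ of $c_3$ and $c_4$ gives an exceptional curve $\{\ell=0,\ w=q\}$ through $P$. Moreover $\ell^2$ cannot divide both forms, or $\mathcal{B}$ would be singular where $\ell=q=0$. So $e=\gcd(c_3,c_4)$ has degree at most $n$, and in particular $c_3\neq0$. The plane curve
\[
\Gamma_P\colon\ (c_3z+c_4)/e=0
\]
is therefore geometrically integral, is parametrized over $k'$ by $z=-c_4/c_3$, and has multiplicity at least $3-n$ at $\kappa(P)$. Setting $w=q$ lifts it to a rational curve $C_P\subset X_{k'}$.

Apply this to $P_0$, and then to the generic point $\eta\in X(k(t))$ of $C_{P_0}$. The point $\eta$ is off the ramification curve, which is not rational, and lies on at most one exceptional curve. So $\Gamma_\eta$ is defined and is singular at $\kappa(\eta)$. The parametrization of $C_\eta$ is a rational map $\A^2_k\dashrightarrow X$. If it were not dominant, then $\Gamma_\eta$ would be the base change of a curve over $k$, and its singular points would be algebraic over $k$. But $\kappa(\eta)$ is not.
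\end{proof}

\subsection{Reflections}\label{sec:refl}
Let $\Omega\subset X\times X$ be the open set of pairs $(P,Q)$ such that $\kappa(P)\neq\kappa(Q)$ and the line through these two points meets $\mathcal{B}$ in four distinct points. Write $E_{P,Q}\subset X$ for the preimage of that line. The curves $E_{P,Q}$ form a smooth proper family of genus-$1$ curves over $\Omega$, with two sections $P$ and $Q$. With $P$ as zero section, this family is a group scheme \cite[Thm.~2.1.2]{KM}.

\begin{mydef}
The \emph{reflection} $r\colon\Omega\to X$ is the $k$-morphism given by the inverse of the section $Q$. It is characterized by the linear equivalence
\[
(r(P,Q))+(Q)\sim 2(P)\quad\text{on }E_{P,Q}.
\]
\end{mydef}

\begin{lemma}\label{lem:refl}
The reflection has the following properties.
\begin{enumerate}[label={\em(\roman*)}]
\item For every $Q\in X(\kbar)$, the map $P\mapsto r(P,Q)$ is a dominant morphism from the open set $\Omega_Q=\{P:(P,Q)\in\Omega\}$ to $X_{\kbar}$.
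\item The map $\sigma(P,Q)=(P,r(P,Q))$ is a birational involution of $X\times X$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may work over $\kbar$.

(i) Whether or not $\kappa(Q)$ lies on $\mathcal{B}$, projection from it gives a non-constant, hence separable, map $\mathcal{B}\to\P^1$. So only finitely many lines through $\kappa(Q)$ are tangent to $\mathcal{B}$. Let $E$ be the preimage of any other line through $\kappa(Q)$, and take $Q$ as its origin. All but at most two points $P\in E$ lie in $\Omega_Q$, and for these $r(P,Q)=[2]P$. The image of $\Omega_Q$ thus contains all but finitely many points of each of infinitely many curves $E$, and so is dense.

(ii) Fix $P$ on such a curve $E$. For all but finitely many $Q'\in E$, both $(P,Q')$ and $\sigma(P,Q')$ lie in $\Omega$. So the open set $\sigma^{-1}(\Omega)$ is non-empty. A pair in this set and its image under $\sigma$ determine the same curve and the same center, so $\sigma^2$ is the identity there.
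\end{proof}

\section{Proof of main results}

Assume that $X$ has a general $k$-point. The map of Theorem~\ref{thm:unir} is generically finite and separable. It therefore restricts to a surjective finite \'etale morphism
\[
g\colon T\longrightarrow U
\]
between dense open subsets $T\subset\A^2_k$ and $U\subset X$, which we fix.

\subsection{New covers from old}
For a dense open subset $V\subset X$, consider the open subset
\[
W_V=\{(t,Q)\in T\times X:\ (g(t),Q)\in\Omega,\ \ r(g(t),Q)\in V\}
\]
of $T\times X$, with the morphisms
\[
p\colon W_V\to X,\quad (t,Q)\mapsto Q,\qquad\qquad \rho\colon W_V\to V,\quad(t,Q)\mapsto r(g(t),Q).
\]

\begin{mydef}
Given a smooth morphism $h\colon Y\to V$ from a rational variety, set
\[
Y^+=W_V\times_VY=\{(t,Q,y):\ r(g(t),Q)=h(y)\},
\]
and let $h^+$ be the composition $Y^+\to W_V\xrightarrow{\,p\,}X$.
\end{mydef}

Thus the fiber of $h^+$ over $Q$ records the ways of reflecting $Q$ into the image of $h$. Note that $Y^+\to W_V$ is a base change of $h$.

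\begin{lemma}\label{lem:plus}
With this notation, the following hold.
\begin{enumerate}[label={\em(\roman*)}]
\item The morphism $p\colon W_V\to X$ is smooth with geometrically integral fibers.
\item The morphism $h^+$ is smooth, and $Y^+$ is a smooth rational variety.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) As $W_V$ is open in $\A^2\times X$, we need only check that $p$ is surjective. Let $Q\in X(\kbar)$. By Lemma~\ref{lem:refl}(i), the points $P\in\Omega_Q$ with $r(P,Q)\in V$ form a non-empty open subset of $X_{\kbar}$, and this subset meets $U=g(T)$.

(ii) Both $Y^+\to W_V$ and $p$ are smooth, hence so are $h^+$ and $Y^+$. Since $g$ is dominant, Lemma~\ref{lem:refl}(ii) shows that $(t,Q)\mapsto(t,\rho(t,Q))$ is a birational involution of $T\times X$. It therefore identifies a dense open subset $W_0\subset W_V$ with a dense open subset of $T\times V$, in such a way that $\rho$ becomes the second projection. The preimage of $W_0$ in $Y^+$ is then identified with an open subset of the rational variety $T\times Y$, non-empty because $h$ is dominant. This preimage is dense in $Y^+$, because the smooth morphism $Y^+\to W_V$ is open. So $Y^+$ is geometrically integral and rational.
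\end{proof}

\subsection{Hilbert-unirationality}
Over $\mathbb{C}$, the next lemma follows from Nori's exact sequence $\pi_1(\text{general fiber})\to\pi_1(W)\to\pi_1(X)\to1$ \cite[Lem.~1.5]{NOR}. We give a direct proof.

\begin{lemma}\label{lem:nori}
Let $\widetilde{W}\to W\xrightarrow{\,p\,}X$ be morphisms of varieties, the first finite \'etale and the second smooth with geometrically integral fibers. Then the generic fiber of $\widetilde{W}\to X$ is geometrically integral.
\end{lemma}

\begin{proof}
We may assume $k=\kbar$. Let $L$ be the algebraic closure of $k(X)$ in $k(\widetilde{W})$, a finite extension of $k(X)$. In characteristic zero, the claim is equivalent to $L=k(X)$.

Let $X'\to X$ be the normalization of $X$ in $L$, and put $W'=W\times_XX'$. The scheme $W'$ is finite over $W$. It is normal, being smooth over $X'$, and integral by $(*)$. Its function field is $k(W)\otimes_{k(X)}L$, which embeds in $k(\widetilde{W})$ over $k(W)$. So $W'$ is the normalization of $W$ in an intermediate field of $k(\widetilde{W})/k(W)$. Since $\widetilde{W}\to W$ is finite \'etale, so is $W'\to W$, by the Galois theory of \'etale covers of a normal variety \cite[Exp.~V, Prop.~8.2]{SGA}.

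Now $p$ is faithfully flat, and \'etaleness descends along such morphisms \cite[Tag~02VN]{SP}. Hence $X'\to X$ is a connected finite \'etale cover. As $X$ is simply connected, $L=k(X)$.
\end{proof}

\begin{proposition}\label{prop:generic}
The generic fiber of $g^+\colon T^+\to X$ is geometrically integral.
\end{proposition}

\begin{proof}
The morphism $T^+\to W_U$ is a base change of $g$, hence finite \'etale. Lemma~\ref{lem:plus}, with $h=g$, supplies the other hypotheses of Lemma~\ref{lem:nori}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hp}]
The variety $T^+$ is rational by Lemma~\ref{lem:plus}(ii), so Proposition~\ref{prop:generic} shows that $X$ is Hilbert-unirational. The Hilbert property follows as recalled in Section~\ref{sec:hp}.
\end{proof}

\subsection{Integrality of all fibers}
It remains to apply the construction once more.

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
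By Proposition~\ref{prop:generic} and \cite[Thm.~9.7.7]{EGA}, the fibers of $g^+$ are geometrically integral over some dense open subset $V\subset X$. Let $Y\subset T^+$ be the preimage of $V$, and let $h\colon Y\to V$ be the restriction of $g^+$. Then $Y$ is rational, and $h$ is smooth with geometrically integral fibers.

By Lemma~\ref{lem:plus}(ii), $Z=Y^+$ is a smooth rational variety. In the composition
\[
h^+\colon Z\longrightarrow W_V\xrightarrow{\ p\ }X,
\]
both morphisms are smooth with geometrically integral fibers: the first is a base change of $h$, and the second is covered by Lemma~\ref{lem:plus}(i). Applying $(*)$ to $Z_Q\to(W_V)_Q$ for each geometric point $Q$ of $X$, we see that every fiber of $h^+$ is geometrically integral.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wwa}]
Apply Lemma~\ref{lem:arith} to the morphism given by Theorem~\ref{thm:cover}.
\end{proof}

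\end{document}
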